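\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Numbered}[Lemma]{}
\newtheorem*{TA}{Theorem A*}
\newtheorem*{TB}{Theorem B*}
\newtheorem*{TC}{Theorem C}
\newtheorem*{TD}{Theorem D}
\newcommand{\demo}{\noindent{\bf Proof: }}
\newcommand{\rees}{\mathbf{R}}
\newcommand{\graded}{\mathbf{G}}
\newcommand{\fiber}{\mathbf{F}}
\newcommand{\sym}{\mathbf{S}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\rn}{\operatorname{r}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\uX}{\underline{X}}

\title{The equations of all ideals of almost-linear type\\ and the size of their relation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I=(J,y)$, with $J$ an ideal of linear type. Mui\~nos described the equations of the Rees algebra $\rees(I)$ when $J$ is a reduction satisfying a homological vanishing condition. We describe them with no further hypothesis. When $J$ is generated by a regular sequence, we show that his formula holds exactly when the associated graded ring has almost maximal grade.

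Outside that range, the relation type is not bounded in terms of the reduction number, even for three-generated ideals of $k[[a,b]]$. This answers a question of Rossi, Trung and Trung in the negative. In every positive characteristic the same happens for almost complete intersections generated in a single degree, which disproves a conjecture of Eisenbud and Ulrich. For three-generated primary ideals of a two-dimensional Cohen--Macaulay local ring containing a field, we prove the sharp bound $\rt(I)\le e_1(I)-e_0(I)+\lambda(R/I)+2$.
\end{abstract}

\section*{Summary of results}

Throughout, $R$ is a commutative ring, $J=(x_1,\dots,x_s)$ and $I=(J,y)$. Put
\[
A=\rees(J)=R[Jt],\qquad u=yt,\qquad B=\rees(I)=A[u].
\]
Let $W=R[X_1,\dots,X_s]$ and $V=W[Y]$. Let $\varphi:V\to B$ send $X_i$ to $x_it$ and $Y$ to $u$, and write $Q=\ker\varphi$ and $Q^J=Q\cap W$. For $n\ge2$, the module of effective relations $E(I)_n=Q_n/V_1Q_{n-1}$ records the minimal equations of degree $n$. The relation type $\rt(I)$ is the least $N\geq 1$ with $E(I)_n=0$ for all $n>N$. If $J$ is a reduction of $I$, its reduction number is $\rn_J(I)$.

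\subsection*{The equations}

Our starting point is \cite[Theorem~A]{Mu}, published in \cite{MP2}. There $R$ is Noetherian local, $x_1,\dots,x_s,y$ minimally generate $I$, $J$ is a reduction of $I$, and for all $n\ge2$ and all $i$,
\[
((x_1,\dots,x_{i-1})I^{n-1}:x_i)\cap I^{n-1}=(x_1,\dots,x_{i-1})I^{n-2}.\tag{$\mathcal T_n$}
\]
The conclusion is that the maps
\[
\sigma_n:E(I)_n\longrightarrow \frac{JI^{n-1}:y^n}{JI^{n-2}:y^{n-1}},\qquad F\mapsto F(0,\dots,0,1),
\]
are isomorphisms, and hence $\rt(I)=\rn_J(I)+1$.

We remove all these hypotheses. For $j\ge1$, consider the ideal of $A$
\[
L_j=\bigoplus_{i\ge0}\bigl(J^i\cap(J^{i+1}I^{j-1}:y^j)\bigr)t^i,
\]
and set $L_0=0$. The colon ideals above are the degree zero components of the $L_j$.

\begin{TA}
Let $R$ be any commutative ring and $I=(J,y)$.
\begin{enumerate}
\item[$(a)$] For each $n\ge2$ there is an exact sequence
\[
E(J)_n\longrightarrow E(I)_n\longrightarrow
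\frac{I^{n-1}\cap(J^n:y)}{J\,\bigl(I^{n-2}\cap(J^{n-1}:y)\bigr)}\longrightarrow0.
\]
The second map sends $F_0+YG$, with $F_0\in W$, to $G(x_1,\dots,x_s,y)$. If $J$ is of linear type, it is an isomorphism for every $n\geq 2$.
\item[$(b)$] For each $j\ge1$, choose homogeneous elements $f\in L_j$ generating $L_j/L_{j-1}$. For each $f$, choose a form $F_f\in Q$ of degree $j$ in $Y$ whose leading coefficient maps to $f$. Then $Q$ is generated by $Q^J$ and the $F_f$.
\end{enumerate}
\end{TA}

Over a Noetherian local ring, $(a)$ gives a minimal generating set of the nonlinear equations of every ideal of almost-linear type. The next result shows how far the formula of \cite{Mu} reaches.

\begin{TC}
Let $R$ be Noetherian local and let $x_1,\dots,x_s,y$ minimally generate $I$. Assume that $x_1,\dots,x_s$ is an $R$-sequence and that $J$ is a reduction of $I$. The following are equivalent:
\begin{enumerate}
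\item[$(i)$] $\sigma_n$ is an isomorphism for all $n\ge2$;
\item[$(ii)$] every $L_j$ is generated in degree zero;
\item[$(iii)$] $\operatorname{grade}\graded(I)_+\ge s-1$.
\end{enumerate}
If the residue field is infinite, they hold if and only if some minimal generating set of $J$ satisfies $(\mathcal T_n)$ for all $n\ge2$.
\end{TC}

In dimension two, the equality $\rt(I)=\rn_J(I)+1$ has the following substitute, with no depth assumption. Write $\rho(I)=e_1(I)-e_0(I)+\lambda(R/I)$, and let $\widetilde{I^n}$ be the Ratliff--Rush closure of $I^n$.

\begin{TD}
Let $(R,\fm)$ be a two-dimensional Cohen--Macaulay local ring containing a field. Let $I$ be an $\fm$-primary ideal minimally generated by $x_1,x_2,y$, where $J=(x_1,x_2)$ is a reduction. Then $\widetilde{I^n}=I^n$ for all $n>\rho(I)$, and
\[
\rt(I)\le\rho(I)+2 .
\]
For every integer $\rho\ge0$, equality holds for some such ideal with $\rho(I)=\rho$.
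\end{TD}

\subsection*{Examples}

We give three families of $\fm$-primary almost complete intersections.
\begin{itemize}
\item In $k[[a,b]]$, for all $r\ge2$ and $w\ge1$, there is one with reduction number $r$ for every minimal reduction and relation type $r+(r-1)w$ (Example~\ref{plane}).
\item In polynomial rings of characteristic $p>0$, there are ones generated by forms of degree $p^2$, with $\reg\fiber(I)=p^2-1$ and arbitrarily large relation type (Example~\ref{frobenius}).
\item In two-dimensional Cohen--Macaulay local rings, the pairs $(\rn_J(I),\rt(I))$ that occur are exactly $(1,2)$ and the pairs $(r,N)$ with $2\le r<N$. If the dimension may grow, $\rt(I)$ has no polynomial bound in $\rho(I)$ and $\dim R$ (Example~\ref{matrix} and Remark~\ref{pairs}).
\end{itemize}

\subsection*{The canonical blowing-up morphism}

Let $\alpha_I:\sym(I)\to\rees(I)$ be the canonical map. By \cite[Theorem~B]{Mu} (see also \cite{MP1}), if $\alpha_{J,2},\dots,\alpha_{J,p}$ and $\alpha_{I,p}$ are injective, then so are $\alpha_{I,2},\dots,\alpha_{I,p}$. This is a special case of the following.

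\begin{TB}
Let $R$ be any commutative ring and $I=(J,y)$. Then $y\in\sym_1(I)$ is a non-zerodivisor on $\ker\alpha_I/(\ker\alpha_J)\sym(I)$. In particular, if $\alpha_{J,2},\dots,\alpha_{J,n}$ are injective, then $\ker\alpha_{I,n}$ embeds in $\ker\alpha_{I,p}$ for every $p\ge n$.
\end{TB}

\section{Introduction}

\subsection{Earlier work and scope}

Colon criteria for adjoining one generator to an ideal of linear type go back to Valla \cite{Va} and Costa \cite{Co}. Effective relations are due to Planas-Vilanova \cite{Pl}. The closest continuation of \cite{Mu} is the work of \`Alvarez Montaner and Planas-Vilanova \cite{AP}. They characterise the equality $\rt(I)=\rn_J(I)+1$ in terms of Koszul homology and discuss cases where it fails. For $s=2$, they also prove that $(\mathcal T_n)$ is necessary for the $\sigma_n$ to be isomorphisms \cite[Corollary~2.9]{AP}. Hong, Simis and Vasconcelos \cite{HSV} study almost complete intersections whose Rees algebra is almost Cohen--Macaulay, which is the range singled out by Theorem~C.

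Vasconcelos \cite{V2} asked for bounds of low degree on $\rt(I)$ in terms of the Hilbert coefficients. In dimension two, Rossi \cite{Ro} proved that $\rn_J(I)\le\rho(I)+1$. The bounds we know for $\reg\rees(I)$ in that dimension are quadratic in $e_0(I)$ or in $e_2(I)$; see \cite{RTT,MaP}. Theorem~D gives a linear one for three-generated ideals. Indeed, $\reg\rees(I)$ is the maximum of $\rn_J(I)$ and the index from which $\widetilde{I^n}=I^n$ \cite[Theorem~2.4]{RTT}, so $\reg\rees(I)\le\rho(I)+1$.

Two open problems are settled by the examples. Rossi, Trung and Trung \cite[Section~2]{RTT} asked whether, in dimension two, $\reg\rees(I)$ is the largest reduction number of a minimal reduction of $I$. Positive answers in special cases are given in \cite{MQ}. Eisenbud and Ulrich \cite[Conjecture~1.3]{EU} conjectured that $\reg\rees(I)=\reg\fiber(I)$ for $\fm$-primary ideals generated in one degree. It is shown in \cite{RTT} that this fails over some non-Buchsbaum rings, and that the intended setting is a polynomial ring. We know of no earlier counterexample in that setting.

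\subsection{Preliminary definitions and results}

We regard $A$, $B$ and $\graded(I)$ as $W$-modules. Koszul homology with respect to $\uX=X_1,\dots,X_s$ is written $H_i(\uX;-)$. Put $B^{(j)}=A+Au+\dots+Au^j$. Its subsequent use rests on the identity
\[
L_j=\{f\in A\mid fu^j\in B^{(j-1)}\}\qquad(j\geq1),
\]
which is immediate degree by degree. It gives $JA\subseteq L_1\subseteq L_2\subseteq\cdots$ and $B^{(j)}/B^{(j-1)}\cong(A/L_j)(-j)$. It also shows that $L_j$ consists of the images in $A$ of the coefficients of $Y^j$ in the equations of $Y$-degree at most $j$.

\begin{Numbered}\label{koszul}\rm
Let $R$ be Noetherian local and let $x_1,\dots,x_s,y$ minimally generate $I$. By \cite[Lemma~2.3.4]{Mu}, for $n\ge2$ the map $\sigma_n$ is surjective with kernel $H_1(\uX;B)_n/uH_1(\uX;B)_{n-1}$. In particular, $\rt(I)\ge\rn_J(I)+1$ when $J$ is a reduction.
\end{Numbered}

\begin{Numbered}\label{regseq}\rm
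If $x_1,\dots,x_s$ is an $R$-sequence, then $J$ is of linear type and $\graded(J)=A/JA=(R/J)[\uX]$. Since $J^i/J^{i+1}$ is free over $R/J$, we get $L_1=(J:y)A$.
\end{Numbered}

\begin{Numbered}\label{regularity}\rm
One has $\rt(I)\le\reg\rees(I)+1$, where the regularity is taken with respect to $\rees(I)_+$; see \cite{Tr}. If $I$ is primary to a maximal ideal, then localising or completing at that ideal does not change the $E(I)_n$.
\end{Numbered}

\section{The equations of Rees algebras of ideals of almost-linear type}

\subsection{Theorem A*}

\demo
$(a)$ Let $C=\{c\in B\mid uc\in A\}$. This is a graded $A$-module with $C_n=I^n\cap(J^{n+1}:y)$. Write $F\in Q$ uniquely as $F_0+YG$ with $F_0\in W$. Then $u\varphi(G)=-\varphi(F_0)\in A$, so $F\mapsto\varphi(G)$ is a $W$-linear map $Q\to C(-1)$.

It is surjective: given $c\in C$, lift $c$ to $G\in V$ and $-uc$ to $F_0\in W$. If $\varphi(G)=0$, then $G\in Q$ and $F_0\in Q^J$, so the kernel is $Q^J\oplus YQ$. Hence
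\[
0\to Q^J\to Q/YQ\to C(-1)\to0
\]
is an exact sequence of graded $W$-modules. Tensor with $W/(\uX)$ and take the component of degree $n$.

$(b)$ Let $F\in Q$ have degree $j$ in $Y$. If $j=0$, then $F\in Q^J$. Otherwise its leading coefficient maps into $L_j$, which is generated by the elements chosen in $L_1,\dots,L_j$. So we can subtract multiples of the $F_f$, and an element of $Q^JY^j$, to lower the degree in $Y$. Induction concludes the proof.
\qed

\medskip
The following lemma recognises some of the $F_f$ as minimal generators.

\begin{Lemma}\label{weights}
Suppose that $R$ has an $\mathbb N$-grading, called weight, for which the $x_i$ and $y$ are homogeneous. Give $t$ a weight such that the $x_it$ have non-negative weights and $u$ has weight $\epsilon>0$. Let $f\in(L_j)_i$ be homogeneous of weight less than $\epsilon$, with $i+j\geq2$. If $f\notin A_+L_j+L_{j-1}$, then $E(I)_{i+j}\ne0$.
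\end{Lemma}
\demo
The ring $V$ inherits non-negative weights, and $Q$ is homogeneous for them. Choose $F\in Q_{i+j}$, homogeneous of weight less than $(j+1)\epsilon$, whose coefficient of $Y^j$ maps to $f$. Suppose that $F=\sum X_lF_l+YF'$, with $F_l,F'\in Q$ homogeneous. By weight, the $F_l$ have $Y$-degree at most $j$, and $F'$ has $Y$-degree at most $j-1$. Comparing coefficients of $Y^j$ gives $f\in A_+L_j+L_{j-1}$, a contradiction.
\qed

\subsection{Theorem C}

The proof uses the filtered Koszul complexes of Huckaba and Marley \cite{HM}. The equivalence of $(*)$ below with $(iii)$ is a variant of Vaz Pinto's depth criterion for the Sally module \cite{VP}.

\medskip
\demo
Set $M=B/A$. We compare each of the three conditions with
\[
H_1(\uX;M)=0.\tag{$*$}
\]
By rigidity of Koszul homology, $(*)$ means that $\uX$ is an $M$-sequence.

For $n\ge0$, let $\mathcal K^n(I)$ be the subcomplex of the Koszul complex $K(x_1,\dots,x_s;R)$ with terms $\wedge^iR^s\otimes I^{n-i}$, where $I^l=R$ for $l\le0$. Then
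\[
\mathcal K^n(I)/\mathcal K^{n+1}(I)=K(\uX;\graded(I))_n,\qquad
\mathcal K^n(I)/\mathcal K^n(J)=K(\uX;M)_n .
\]
The complex $\mathcal K^0$ is acyclic, and $\uX$ is a $\graded(J)$-sequence. By induction on $n$, $\mathcal K^n(J)$ is therefore exact for $n\ge1$. Hence
\[
H_i(\mathcal K^n(I))\cong H_i(\uX;M)_n\qquad(i\ge1,\ n\geq0).
\]
For $i=1$, this module is zero if $n\le1$, and it is $H_1(\uX;B)_n$ if $n\ge2$.

$(i)\Leftrightarrow(*)$. By \ref{koszul}, $(i)$ says that $H_1(\uX;B)_n=uH_1(\uX;B)_{n-1}$ for all $n\ge2$. The module $H_1(\uX;B)_1$ is generated by the Koszul syzygies $x_ie_j-x_je_i$. Multiplied by $u$, such a syzygy is the boundary of $y\,e_i\wedge e_j$. So $(i)$ holds if and only if $H_1(\uX;B)_n=0$ for all $n\ge2$, which is $(*)$.

$(iii)\Leftrightarrow(*)$. Since $J$ is a reduction, $(iii)$ is equivalent to $H_2(\uX;\graded(I))=0$. Consider the exact sequence
\[
H_2(\mathcal K^n(I))\to H_2(\uX;\graded(I))_n\to H_1(\mathcal K^{n+1}(I))\to H_1(\mathcal K^n(I)).
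\]
Under $(*)$, the first and third terms vanish, which gives $(iii)$. Under $(iii)$, the last map is injective for all $n$, which gives $(*)$ by induction.

$(ii)\Leftrightarrow(*)$. If $(ii)$ holds, then $M$ has a finite filtration whose quotients $A/L_j$ are polynomial rings in $\uX$, so $(*)$ holds. Conversely, assume $(*)$ and let $f=\sum_{|\gamma|=i}c_\gamma(xt)^\gamma\in(L_j)_i$. The class of $fu^j$ lies in $(\uX)^{i+1}M$. Since $\uX$ is quasi-regular on $M$, the class of each $c_\gamma u^j$ lies in $(\uX)M$. That is, $c_\gamma\in JI^{j-1}:y^j=(L_j)_0$.

Finally, suppose the residue field is infinite and $(iii)$ holds. Then general generators of $J$ form an $R$-sequence whose first $s-1$ initial forms are a $\graded(I)$-sequence. They satisfy $(\mathcal T_n)$ by the last assertion of \cite[Theorem~A]{Mu}. Conversely, $(\mathcal T_n)$ for all $n\geq2$ implies $(i)$ by the same theorem.
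\qed

\subsection{Theorem D}

We enlarge the Sally module of \cite{V1} to a free module, and then present $\bigoplus\widetilde{I^n}/I^n$ over a polynomial ring in three variables. Bounding regularity by a complex that is exact off a small locus is the method of Gruson, Lazarsfeld and Peskine \cite{GLP}.

\medskip
\demo
We may assume that $R$ is complete, with coefficient field $k$. Put $P=k[X_1,X_2]$ and $\rho=\rho(I)$. Since $J$ is a reduction,
\[
\widetilde{I^n}=\bigcup_l(I^{n+l}:I^l)=\bigcup_l(I^{n+l}:J^l).
\]
Thus $\widetilde{I^{n+1}}:J=\widetilde{I^n}$. Moreover $\widetilde{I^n}=I^n$ for $n\gg0$ by \cite{RR}. Consider the $B$-module $\widetilde B=\bigoplus_{n\geq0}\widetilde{I^n}t^n$ and set
\[
S=B/B^{(1)}\ \subseteq\ \widetilde S=\widetilde B/B^{(1)},\qquad \Gamma=\widetilde S/S=\bigoplus_n\widetilde{I^n}/I^n .
\]

\noindent{\bf Claim 1:} $\widetilde S$ is a free graded $P$-module of rank $\rho$.

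For $n\ge2$, every Koszul $1$-cycle is a multiple of $(-x_2,x_1)$, so
\[
H_1(\uX;\widetilde B)_n=(\widetilde{I^{n-1}}:J)/\widetilde{I^{n-2}}=0.
\]
In degree one, $H_1(\uX;\widetilde B)$ is the module of syzygies of $x_1,x_2$, and it comes from $H_1(\uX;B^{(1)})$. Also, $H_0(\uX;B^{(1)})=R\oplus I/J$ injects into $H_0(\uX;\widetilde B)$. Hence $H_1(\uX;\widetilde S)=0$. As $\widetilde S$ is finitely generated over $P$, it is free. Now
\[
\lambda(R/J^nI)=e_0(I)\binom{n+1}2+(n+1)\lambda(R/I),
\]
so $\lambda(\widetilde S_{n+1})=\lambda(I^{n+1}/J^nI)=\rho(n+1)-e_2(I)$ for $n\gg0$. This proves the claim.

\medskip
If $\rho=0$, then $\Gamma=0$ and $\rn_J(I)\le1$, and we pass to the conclusion below. Assume $\rho\ge1$. Choose homogeneous $\xi_1,\dots,\xi_\rho\in\widetilde B$, of degrees $g_i\ge1$, whose classes $\bar\xi_i$ are a basis of $\widetilde S$. Define a $P$-linear endomorphism $\phi$ of $\widetilde S$, of degree one, by $\phi(\bar\xi_i)=\overline{u\xi_i}$. Let $T=P[Y]$ act on $\widetilde S$, with $Y$ acting as $\phi$.

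\medskip
\noindent{\bf Claim 2:} $S$ is the $T$-submodule generated by $S_2=I^2/JI$.

Let $S^{(j)}$ be the image of $B^{(j)}$ in $\widetilde S$, so that $S^{(2)}=PS_2$. Any $\xi\in\widetilde B$ is a $P$-linear combination of the $\xi_i$ plus an element of $B^{(1)}$. Therefore $\overline{u\xi}-\phi(\bar\xi)\in S^{(2)}$. It follows that $S^{(j+1)}=S^{(j)}+\phi(S^{(j)})$ for $j\ge2$, which proves the claim.

By the Cayley--Hamilton theorem we also get $S=S^{(\rho+1)}$. This is Rossi's inequality $\rn_J(I)\le\rho+1$.

\medskip
\noindent{\bf Claim 3:} $\Gamma_n=0$ for $n>\rho$.

As a $T$-module, $\widetilde S$ is the cokernel of $Y-\phi$. By Claim~2, $\Gamma$ has a presentation
\[
F_1=\bigoplus_{i=1}^{\rho}T(-g_i-1)\oplus T(-2)^{h}\longrightarrow F_0=\bigoplus_{i=1}^{\rho}T(-g_i),
\]
where $h=\lambda(I^2/JI)$. Let $F_\bullet$ be the Buchsbaum--Rim complex of this map. Its homology is annihilated by the maximal minors \cite[Appendix~A2.6]{Ei}. So it has finite length, because $\Gamma$ does. The two spectral sequences for the local cohomology of $F_\bullet$ then show that $\Gamma=H_0(F_\bullet)$ is a subquotient of $H^3_{T_+}(F_3)$. Here
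\[
F_3=\wedge^{\rho+2}F_1\otimes F_0^*\otimes\wedge^\rho F_0^*.
\]
Since $g_i+1\ge2$, any $\rho+2$ basis elements of $F_1$ have total degree at most $\sum(g_i+1)+4$. Thus $F_3$ is generated in degrees at most $\rho+4-\min g_i\le\rho+3$. So $H^3_{T_+}(F_3)$ vanishes in degrees greater than $\rho$, and the claim follows.

\medskip
To conclude, let $n\ge\rho+3$. Then $H_1(\uX;B)_n=(I^{n-1}:J)/I^{n-2}\subseteq\Gamma_{n-2}=0$. The target of $\sigma_n$ also vanishes, because $n\ge\rn_J(I)+2$. By \ref{koszul}, $E(I)_n=0$.

For sharpness, let $e=\rho+2$ and $R_0=k[[\tau^e,\dots,\tau^{2e-1}]]$, and put $I_0=(\tau^e,\tau^{e+1})$. Take $R=R_0[[z]]$, $J=(\tau^e,z)$ and $y=\tau^{e+1}$. The exponents of $\tau$ occurring in $I_0^n$ are $ne,\dots,ne+n$ and all those from $(n+1)e$ on. Hence $\rn_J(I)=e-1$, and $\lambda(I_0^{j+1}/\tau^{ej}I_0)=e-2$ for $j\gg0$. Since
\[
\lambda(I^{n+1}/J^nI)=\sum_{j=0}^{n}\lambda(I_0^{j+1}/\tau^{ej}I_0),
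\]
we get $\rho(I)=e-2=\rho$. By \ref{koszul}, $\rt(I)\ge e=\rho+2$.
\qed

\subsection{Examples and applications}

\begin{Example}\label{plane}\rm
Let $k$ be any field, $r\ge2$ and $w\ge1$. Set $v=rw+1$ and $N=(r+1)v$. In $k[[a,b]]$, let
\[
I=(a^N,\ b^N,\ a^{N-w}b^v+a^vb^{N-w}).
\]
Then $\fiber(I)$ is a hypersurface of degree $r+1$, every minimal reduction of $I$ has reduction number $r$, and
\[
\rt(I)=r+(r-1)w.
\]
For instance, $(a^{15},b^{15},a^{13}b^5+a^5b^{13})$ has reduction number $2$ and relation type $4$.
\end{Example}
\demo
We work in $R=k[a,b]$, with $J=(a^N,b^N)$ and $y=m_1+m_2$, where $m_1=a^{N-w}b^v$ and $m_2=a^vb^{N-w}$. Let $\Lambda_j$ be the preimage of $L_j$ in $W=k[a,b,X_1,X_2]$.

\medskip
\noindent{\bf Step 1: reduction to a colon ideal in $W$.}
Put $z_j=m_1^j+m_2^j$. We have $m_1m_2\in J^2$ and $yz_j=z_{j+1}+m_1m_2z_{j-1}$. By induction, $u^j\equiv z_jt^j$ modulo $B^{(j-1)}$, and $B^{(j)}=A+\sum_{l\le j}Az_lt^l$. Since $z_{r+1}\in J^{r+1}$, we get $L_{r+1}=A$.

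For $1\le j\le r$, set $D_j=N-j(v+w)=1+(r-j)(v+w)$. Then $z_j\in J^{j-1}$, and its class in $\graded(J)_{j-1}$ is represented by
\[
\Phi_j=(ab)^{jv}\bigl(a^{D_j}X_1^{j-1}+b^{D_j}X_2^{j-1}\bigr).
\]
An element $f\in J^i$ lies in $(L_j)_i$ if and only if $fz_j\in J^{i+j}+\sum_{l<j}J^{i+j-l}z_l$. Every term here lies in $J^{i+j-1}$, so the condition can be read in $\graded(J)$:
\[
\Lambda_j=(a^N,b^N,\Phi_1,\dots,\Phi_{j-1}):\Phi_j .
\]

\noindent{\bf Step 2: the monomial factor.}
Fix $j\le r$, and write $D=D_j$, $\alpha=a^DX_1^{j-1}$ and $\beta=b^DX_2^{j-1}$. Let $\mu$ be a monomial and $l<j$. If one term of $\mu\Phi_l$ is divisible by $(ab)^{jv}$, then the other lies in $(a^N,b^N)$. Indeed, if it is the first term, then $b^v$ divides $\mu$, and $v\ge lw$; the other case is symmetric.

So the multiples of $(ab)^{jv}$ in $(a^N,b^N,\Phi_1,\dots,\Phi_{j-1})$ are spanned by those monomial multiples that are divisible by $a^N$, by $b^N$, or by a term of some $\Phi_l$. Therefore $\Lambda_j=\mathfrak c:(\alpha+\beta)$, where $\mathfrak c=\mathfrak a+\mathfrak b$,
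\[
\mathfrak a=(a^{D+jw})+(a^{D+(j-l)w}X_1^{l-1}\mid 1\le l<j),
\]
and $\mathfrak b$ is obtained from $\mathfrak a$ by replacing $a,X_1$ with $b,X_2$.

\medskip
\noindent{\bf Step 3: the binomial factor.}
Regard each monomial $\mu$ as an edge joining the monomials $\mu\alpha$ and $\mu\beta$. The resulting graph is a disjoint union of finite paths, and multiplication by $\alpha+\beta$ is its incidence map. Hence $\mathfrak c:(\alpha+\beta)$ is spanned by the alternating sums along subpaths with both ends in $\mathfrak c$. These sums are the products $\nu h_n$, where
\[
h_n=\sum_{i=0}^n(-1)^i\alpha^i\beta^{n-i}
\]
and $\nu$ is a monomial with $\nu\alpha^{n+1},\nu\beta^{n+1}\in\mathfrak c$.

Put $\kappa_n=\max\{w-nD,0\}$. Then $\mathfrak c:\alpha^{n+1}=(a^{\kappa_n})+\mathfrak b$ and $\mathfrak c:\beta^{n+1}=(b^{\kappa_n})+\mathfrak a$. Their intersection is $((ab)^{\kappa_n})+\mathfrak c$. Let $n_j=\lceil w/D_j\rceil$. For $n\ge n_j$ we have $\beta^{n+1}\in\mathfrak c$, and $h_{n+1}=\beta^{n+1}-\alpha h_n$. Thus
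\begin{equation}\label{Lambda}
\Lambda_j=\mathfrak c+\bigl((ab)^{\kappa_n}h_n\mid 0\le n\le n_j\bigr),
\end{equation}
where $n_r=w$ and $n_j=1$ for $j<r$.

\medskip
\noindent{\bf Step 4: the relation type.}
By \eqref{Lambda}, $L_j$ is generated in degrees at most $(j-1)n_j$ for $j\leq r$. Since $L_{r+1}=A$, Theorem~A*$(b)$ gives $\rt(I)\le r+(r-1)w$.

Give $a$ and $b$ weight $1$, and $t$ weight $-N$. Then the $X_i$ have weight $0$, and $u$ has weight $\epsilon=v-w>w$. By \eqref{Lambda}, the least weight in $\Lambda_r$ is $w$, and its component of weight $w$ is $k[X_1,X_2]h_w$. All weights in $\Lambda_{r-1}$ exceed $w$. So $h_w\notin(X_1,X_2)\Lambda_r+\Lambda_{r-1}$. As $h_w$ has degree $(r-1)w$ in $X_1,X_2$, Lemma~\ref{weights} gives $E(I)_{r+(r-1)w}\ne0$.

\medskip
\noindent{\bf Step 5: the fiber cone.}
Let $F\in Q$ be homogeneous for the weight, of $Y$-degree at most $r$. Suppose that $F\notin(a,b)V$. Then $F$ has weight $j\epsilon$ for some $j\le r$, and its leading coefficient is a non-zero element of $k[X_1,X_2]$. This is impossible, since $Q^J$ and $\Lambda_r$ lie in $(a,b)W$.

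By Theorem~A*$(b)$, $\fiber(I)$ is thus defined by a single form of degree $r+1$. A minimal reduction of $I$ has two generators, and the quotient of $\fiber(I)$ by them is isomorphic to $k[Z]/(Z^{r+1})$. So its reduction number is $r$.
\qed

\medskip
By \ref{regularity}, these ideals have $\reg\rees(I)\ge r+(r-1)w-1$. This exceeds $r$ as soon as $(r-1)w\geq2$, so the question of \cite{RTT} has a negative answer, even in a regular local ring.

The generators in Example~\ref{plane} have different degrees. The next example avoids this. The idea of annihilating a sum $\sum c_i\ell_i$ by a product of powers of the $\ell_i$ is borrowed from McCullough \cite{Mc}.

\begin{Example}\label{frobenius}\rm
Let $k$ be a field of characteristic $p>0$, let $q=p^2$ and let $n\ge1$. Let $R=k[a,b,c_i,d_i,e_i\mid 1\le i\le n]$, and let $J$ be generated by the $q$-th powers of the variables. Set
\[
\ell_i=a^{q-p}d_i+b^{q-p}e_i,\qquad y=\sum_{i=1}^nc_i^{p-1}\ell_i,\qquad I=(J,y).
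\]
Then $I$ is generated by forms of degree $q$, and
\[
\reg\fiber(I)=\rn_J(I)=q-1,\qquad \rt(I)>n(p-1)^2 .
\]
In particular, $\reg\rees(I)>\reg\fiber(I)$ whenever $n(p-1)^2\ge q$.
\end{Example}
\demo
Let $R_0$ be the subring generated by the $q$-th powers of the variables. Then $\fiber(I)\cong R_0[y]$. We have $y^q\in R_0$ and $y^p\notin R_0$, and $R_0$ is normal. So $y$ has degree $q$ over the fraction field of $R_0$. Hence $\fiber(I)$ is a hypersurface of degree $q$, with equation monic in $Y$. This proves the two equalities.

Write $X_a$ and $X_b$ for the variables of $W$ that correspond to $a^q$ and $b^q$. We have $\ell_i^p\in J^{p-1}$, with initial form
\[
\theta_i=X_a^{p-1}d_i^p+X_b^{p-1}e_i^p\in\graded(J).
\]
Also $\ell_i^q\in J^{q-p+1}$. Put $m=n(p-1)^2$ and $f=\prod_i\ell_i^{q-p}\in J^m$. Since $q-p+1=(p-1)^2+p$,
\[
fy^p=\sum_ic_i^{q-p}\,\ell_i^q\prod_{l\ne i}\ell_l^{q-p}\in J^{m+p}.
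\]
So $f\in(L_p)_m$.

Give the $c_i$ weight $1$, and give $t$ and the other variables weight $0$. Then $f$ has weight $0$, and $\epsilon=p-1$. Denote by $g\mapsto\bar g$ the natural map
\[
A\longrightarrow\bar G=\graded(J)/(a,b,c_1,\dots,c_n)=k[\uX][d_i,e_i]/(d_i^q,e_i^q).
\]

\noindent{\bf Claim 1:} If $g\in(L_p)_\nu$ has weight zero, then $\bar g\theta_i=0$ for all $i$.

Let $\pi:R\to R$ be the $k$-linear projection onto the span of the monomials whose exponents in $a$ and in $b$ are both divisible by $q$. It preserves the powers of $J$ and commutes with multiplication by $y^p$.

For $j<p$ we have $\pi(J^\mu y^j)\subseteq J^{\mu+j}$. To see this, note that a monomial of $y^j$ involves $a$ and $b$ through a factor $a^{j_1(q-p)}b^{j_2(q-p)}$, with $j_1+j_2=j$. If $\gamma+j_1(q-p)$ is divisible by $q$, then it equals $q(\lfloor\gamma/q\rfloor+j_1)$, because $0\le j_1p<q$. The same holds for $j_2$. The $J$-adic order of a monomial is the sum of the $\lfloor\gamma/q\rfloor$ over its exponents $\gamma$, so the inclusion follows.

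Applying $\pi$ to $gy^p\in\sum_{j<p}J^{\nu+p-j}y^j$ gives $\pi(g)y^p\in J^{\nu+p}$. As $g$ involves none of the $c_i$, the coefficient of $c_i^{q-p}$ gives $\pi(g)\ell_i^p\in J^{\nu+p}$. Since $g$ and $\pi(g)$ have the same image in $\bar G$, the claim follows.

\medskip
\noindent{\bf Claim 2:} $f\notin A_+L_p$.

Let $K$ be an algebraic closure of $k(\uX)$. Over $K$ we can write $\theta_i=\delta_i^p$, with $\delta_i$ a linear form in $d_i,e_i$, and
\[
\bar G\otimes_{k[\uX]}K=K[\delta_i,e_i]/(\delta_i^q,e_i^q).
\]
In this ring, the annihilator of $(\theta_1,\dots,\theta_n)$ is generated by $\prod_i\delta_i^{q-p}=\bar f$. Both $X_a^m$ and $X_b^m$ occur among the coefficients of $\bar f$. So the elements of $\bar G$ that annihilate all the $\theta_i$ and have degree $n(q-p)$ in the $d_i,e_i$ are exactly those of $k[\uX]\bar f$. None of them, apart from zero, has degree $m-1$ in $\uX$.

Suppose that $f=\sum X_lg_l$ with $g_l\in(L_p)_{m-1}$. We may take the $g_l$ of weight zero. By Claim~1, each $\bar g_l$ has zero component of degree $n(q-p)$ in the $d_i,e_i$. Hence $\bar f=0$, a contradiction.

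\medskip
Let $j\le p$ be least such that some $g\in(L_j)_m$ of weight zero lies outside $A_+L_p$. By minimality, $g\notin A_+L_j+L_{j-1}$. Lemma~\ref{weights} gives $E(I)_{m+j}\ne0$, so $\rt(I)>m$. The last assertion follows from \ref{regularity}.
\qed

\medskip
The last example shows that the syzygies of any matrix of linear forms appear among the minimal equations of some almost complete intersection.

\begin{Example}\label{matrix}\rm
Let $S=k[x_1,\dots,x_s]$ and $\fn=S_+$. Let $\Phi:S^h\to S^g$ be a matrix of linear forms, and grade $Z=\ker\Phi$ by the degree of the entries. For $r\ge2$, let $H=S[y]/(y^{r+1})$ act on $M=S^h\oplus S^h\oplus S^g$ by
\[
y(\xi,\eta,\zeta)=(0,\xi,\Phi\eta).
\]
Let $R$ be the idealisation $H\ltimes M$, localised at $(\fn,y)\ltimes M$. Then $R$ is Cohen--Macaulay of dimension $s$, and $I=(x_1,\dots,x_s,y)$ has $\rn_J(I)=r$. For $n\ge2$, we have $E(I)_n\ne0$ if and only if $n\le r+1$ or $Z$ has a minimal generator of degree $n-2$.
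\end{Example}
\demo
We compute before localising. The ring $H\ltimes M$ is finite and free over $S$, so it is Cohen--Macaulay and $x_1,\dots,x_s$ is a regular sequence in it. Since $y^{r+1}=0$ and $y^r\notin J$, we have $\rn_J(I)=r$. With the convention $\fn^l=S$ for $l\le0$,
\[
I^nH=\bigoplus_{j\le r}\fn^{n-j}y^j,\qquad
I^nM=\fn^nS^h\oplus\fn^{n-1}S^h\oplus(\fn^nS^g+\fn^{n-2}\operatorname{Im}\Phi).
\]
Hence $C_n=I^n\cap(J^{n+1}:y)$ is the direct sum of
\[
\bigoplus_{j<r}\fn^{n+1}y^j,\quad \fn^{n-r}y^r,\quad \fn^{n+1}S^h,\quad \fn^nS^h+Z_{n-1},\quad \fn^nS^g+\fn^{n-2}\operatorname{Im}\Phi .
\]
By Theorem~A*$(a)$, $E(I)_{n+1}\cong C_n/\fn C_{n-1}$ for $n\geq1$. The first and third summands contribute nothing to this quotient. The second contributes exactly when $n\le r$, and the fifth can contribute only when $n=2$. The fourth contributes $(Z/\fn Z)_{n-1}$.
\qed

\begin{Remark}\label{pairs}\rm
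Take $s=2$ and $N>r$, and let $\Phi$ be the $(N-2)\times(N-1)$ bidiagonal matrix with entries $x_1,x_2$. Its kernel is generated in degree $N-2$, so $(\rn_J(I),\rt(I))=(r,N)$. The pair $(1,2)$ is given by $(a^2,b^2,ab)$. No other pair occurs for an $\fm$-primary almost complete intersection in a Cohen--Macaulay local ring. Indeed, $\rt(I)>\rn_J(I)$ by \ref{koszul}. If $\rn_J(I)=1$, then $L_2=A$, so $\rt(I)=2$ by \ref{regseq} and Theorem~A*$(b)$.

Now take $r=2$ and any $s$. The formulas above give
\[
\lambda(I^{n+1}/J^nI)=\dim_kS_{n-1}+\dim_k(\operatorname{Im}\Phi)_n,
\]
whence $\rho(I)=1+\operatorname{rank}\Phi$. Let $\mathfrak q\subset S$ be generated by quadrics, and let $\Phi$ be a minimal presentation of $\fn/\mathfrak q$. It is linear and has $s$ rows. The map $\operatorname{Tor}_2^S(\fn/\mathfrak q,k)\to\operatorname{Tor}_1^S(\mathfrak q,k)$ is onto in degrees greater than $2$. So a minimal first syzygy of $\mathfrak q$ of degree $\delta$ gives $E(I)_\delta\ne0$. Koh \cite{Ko} constructed such ideals with $\delta$ doubly exponential in $s$, whereas $\rho(I)\le s+1$. Thus Theorem~D has no analogue that is polynomial in $\rho(I)$ and $\dim R$.
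\end{Remark}

\section{The injectivity of the canonical blowing-up morphism}

We now prove Theorem~B*.

\medskip
\demo
Let $\bar Q$ and $\mathcal L$ be the images of $Q$ and of $Q_1V$ in $A[Y]=V/Q^JV$. Then
\[
\ker\alpha_I/(\ker\alpha_J)\sym(I)=\bar Q/\mathcal L,
\]
and $y\in\sym_1(I)$ acts as $Y$. The ideal $\mathcal L$ is generated by the elements $cY-cu$ with $c\in J:y$. Inside $R[t][Y]$, each element of $\mathcal L$ is therefore a product $(Y-u)g$ with $g\in(J:y)A[Y]$. Since $Y-u$ is monic, its leading coefficient lies in $(J:y)A$.

Let $0\neq F\in\bar Q$ satisfy $YF\in\mathcal L$, and let $j$ be the degree of $F$ in $Y$. Then $j\ge1$, because $\bar Q\cap A=0$. The leading coefficient of $F$ is that of $YF$, so it can be written as $\sum c_lf_l$, with $c_l\in J:y$ and $f_l\in A$. The element
\[
F'=F-Y^{j-1}\sum f_l\,(c_lY-c_lu)
\]
lies in $\bar Q$, has smaller degree in $Y$, and satisfies $YF'\in\mathcal L$. By induction, $F\in\mathcal L$. This proves the first assertion.

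If $\alpha_{J,2},\dots,\alpha_{J,n}$ are injective, then $\ker\alpha_{I,n}=(\bar Q/\mathcal L)_n$. Multiplication by $Y^{p-n}$ embeds this module in $(\bar Q/\mathcal L)_p$, and the embedding factors through $\ker\alpha_{I,p}$.
\qed

\section{Future work}

Three points remain open here.
\begin{enumerate}
\item[$(i)$] Example~\ref{frobenius} relies on the Frobenius map to keep the reduction number fixed. In characteristic zero, we do not know whether $\rt(I)=\rn_J(I)+1$ holds for all $\fm$-primary almost complete intersections generated in one degree in a polynomial ring. Our examples do not settle the Eisenbud--Ulrich conjecture in that characteristic.
\item[$(ii)$] The proof of Theorem~D uses a coefficient field, so it does not cover rings that contain no field.
\item[$(iii)$] In $k[[a,b]]$ we obtain every admissible relation type when $r=2$. For $r\geq3$, Example~\ref{plane} gives only the values $r+(r-1)w$.
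\end{enumerate}

\end{document}
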